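# Exponential Lifetime of the Topological Response of a Hyperbolically Driven Quantum System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system steered along geodesics of a hyperbolic surface shows a time-averaged response set by a Chern number, and an ensemble version of this response was recently measured with superconducting qubits. However, the quantization has come without error bounds, and it has been claimed to survive at infinite times. Here we determine how long it lasts. At every nonzero driving speed $\lambda$, the long-time response is exactly zero, whatever the Chern number. For every analytic gapped Hamiltonian with nonzero Chern number, the quantized value is a plateau whose lifetime lies between $e^{c/\lambda}$ and $e^{C/\lambda}$, with no genericity assumption. Furthermore, we bound the error of the ensemble protocol on this plateau. For bands that are not flat, pairing each trajectory with its reverse lowers the total qubit time needed from order $\lambda^{-3}$ to order $\lambda^{-1}$.

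***Introduction.—*** The geometry of quantum states can be read from the response to slow driving [1]. With two incommensurate tones, the drive covers a flat torus and pumps energy at a rate fixed by a Chern number [2]. Landau–Zener estimates and numerics indicate that such pumping is prethermal, with an exponentially long lifetime [3].

Wu, Liu, Bulmash and Ho replaced the torus by the hyperbolic Bolza surface [4]. They introduced a response $\omega(T)$ and argued that, for almost all geodesics,

$$\lim_{\lambda\to0}\,\lim_{T\to\infty}\omega(T)=C_1 . \tag{1}$$

Che *et al.* simulated this drive on a superconducting processor [5]. They extended it to an ensemble of $N$ trajectories and observed faster convergence as $N$ grows. These works leave open how the error depends on $N$, $T$ and $\lambda$, and whether longer averaging always helps.

In this work, we answer both questions. We show that Eq. (1) fails whenever $C_1\neq0$, and we replace it by a finite window of quantization whose duration is exponential in $1/\lambda$. Adiabatic theory supplies the lower bound on this duration. The main new step is an upper bound of the same form, valid for every Hamiltonian. We also give an ensemble protocol with provably smaller variance. All proofs are in the Appendix.

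***Hyperbolic drive and response operator.—*** Let $\Sigma$ be the Bolza surface, with curvature $-1$ and area $4\pi$. A point $\xi=(z,v)$ of its unit tangent bundle is a position and a direction. We write $\varphi_s$ for the geodesic flow and $\mu$ for the uniform (Liouville) probability measure. The vector field $X$ generates $\varphi_s$. The field $Y$ translates $\xi$ in the direction of $v$ rotated by $+90^\circ$, and $V$ rotates $v$.

The Hamiltonian $H(z)$ is a Hermitian $d\times d$ matrix. In terms of the arclength $s=\lambda t$, the state obeys $i\lambda\,\partial_s\psi=H(\varphi_s\xi)\psi$. We set

$$h=\max\{\sup\|H\|,\ \sup\|XH\|\},$$

with operator norms.

The operator of Refs. [4,5] is $2g^{-1}(p_2\partial_1H-p_1\partial_2H)=-2\lambda\,YH$. With $\ell=\lambda T$, the single-particle and ensemble responses are

$$\omega(T)=-\frac{2}{\lambda\ell}\int_0^\ell\langle YH\rangle\,ds,\qquad \tilde\omega(T)=\frac1N\sum_{i=1}^N\omega_i(T). \tag{2}$$

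As in Ref. [5], the $N$ starting points are drawn independently from $\mu$, and $\mathbb E$ denotes the average over this draw. Throughout, $K$ denotes absolute constants. The constants $c,C>0$ may depend on $H$ and on the observable, but not on $\lambda$, $T$, $N$ or the geodesic.

***Collapse of the response at finite speed.—*** The first result needs no gap and no condition on the initial states. Let $\|f\|_1^2$ be the sum of the squared $L^2(\mu)$ Hilbert–Schmidt norms of $f$, $Xf$, $Yf$ and $Vf$.

**Theorem 1.** *Let $\lambda>0$ and $\lambda T\ge1$. The initial states are arbitrary and may depend on the starting points.*

*(a) If $H$ has Lipschitz first derivatives, then for every $N$*

$$\mathbb E\,\tilde\omega(T)^2\le K\,\|YH\|_1^2\;\frac{e^{64h/\lambda}}{\lambda^2\sqrt{\lambda T}} . \tag{3}$$

*Moreover, for each $\lambda$, $\omega(T)\to0$ as $T\to\infty$ on almost every geodesic.*

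*(b) Suppose that $H$ is smooth and that only scalars commute with all $H(z)$. Then, for every smooth observable $Q(z)$,*

$$\mathbb E\left|\frac1T\int_0^T\langle Q\rangle\,dt-\frac1d\int\operatorname{tr}Q\,d\mu\right|^2\le C\,(\lambda+\lambda^{-1})^2\,\frac{e^{64h/\lambda}}{\sqrt{\lambda T}} . \tag{4}$$

By part (a), the inner limit in Eq. (1) is zero, and enlarging the ensemble does not change this. Part (a) covers the spin textures of Ref. [5] for every spin.

Part (b) says that the system heats to infinite temperature. Its hypothesis holds for every smooth gapped qubit with $C_1\ne0$, because a nonscalar commuting matrix would make the eigenvectors constant.

***Quantized plateau and its lifetime.—*** Now let $H$ have a nondegenerate band that is separated from the others everywhere on $\Sigma$. Denote its energy by $E(z)$ and its projector by $P(z)$. With the sign convention of Ref. [4], its Berry curvature and Chern number are

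$$\mathcal F=-i\operatorname{tr}\big(P[XP,YP]\big),\qquad C_1=2\int\mathcal F\,d\mu .$$

The function $\mathcal F$ depends on $z$ only. From here on, each system starts in this band.

**Theorem 2.** *Let $H$ be real analytic. For all sufficiently small $\lambda$ and all $1\le\ell\le e^{c/\lambda}$, on every geodesic, $1-\langle P\rangle\le C\lambda^2$ up to length $\ell$, and*

$$\left|\omega(T)-\frac1\ell\int_0^\ell\Big(2\mathcal F-\frac2\lambda YE\Big)ds\right|\le C\lambda . \tag{5}$$

*If $H$ is only smooth, the same holds for $1\le\ell\le\lambda^{-m}$, for any fixed $m$, with constants depending on $m$.*

Since $\mu$ is invariant and $YE$ has mean zero, Eq. (5) gives $\mathbb E\,\tilde\omega=C_1+O(\lambda)$ throughout this window. Define the lifetime $T_*$ as the first time $T\ge1/\lambda$ at which $|\mathbb E\,\tilde\omega(T)|\le|C_1|/2$. Equations (3) and (5) then bound it from both sides.

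**Corollary.** *For every real analytic $H$ with an isolated band of Chern number $C_1\neq0$,*

$$0<c\le\liminf_{\lambda\to0}\lambda\ln T_*\le\limsup_{\lambda\to0}\lambda\ln T_*\le128\,h . \tag{6}$$

Heating has the same time scale. Under the hypothesis of Theorem 1(b), take $Q=P$. The time-averaged band population is close to $1$ for $T\le e^{c/\lambda}$, and close to $1/d$ in mean square for $T\ge e^{C/\lambda}$.

***Ensemble acceleration with retracing pairs.—*** Equation (5) also identifies the main source of statistical error. The term $YE/\lambda$ averages to zero, but its fluctuations exceed those of the Berry curvature by a factor $1/\lambda$. It is present in the model of Ref. [5] whenever the mass parameter $\epsilon$ is nonzero.

This term is odd under reversal of the motion, while $\mathcal F$ is even. We therefore use the classical device of antithetic sampling [6]. For each sampled geodesic segment, a second qubit starts in the band at the far end and traverses the segment backwards. Let $\hat\omega(T)$ be the average response of $N$ such pairs. The protocol needs no knowledge of the functions $E$ and $\mathcal F$.

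**Theorem 3.** *In the time window of Theorem 2,*

$$\mathbb E\,|\tilde\omega-C_1|^2\le C\Big(\lambda^2+\frac1{N\lambda^3T}\Big),\qquad \mathbb E\,|\hat\omega-C_1|^2\le C\Big(\lambda^2+\frac1{N\lambda T}\Big). \tag{7}$$

*If $E$ is not constant and $C\le\lambda T\le\lambda^{-3}$, then also*

$$\operatorname{Var}\tilde\omega\ge\frac{c}{N\lambda^3T}. \tag{8}$$

To resolve the integer $C_1$ of a band that is not flat, the independent ensemble thus needs a total qubit time $NT$ of order $\lambda^{-3}$. Retracing pairs need only order $\lambda^{-1}$.

***Discussion.—*** We have shown that the quantized response of a hyperbolic drive is transient. The ensemble of Ref. [5] converges to $C_1$ in mean square when

$$\lambda\to0,\qquad \lambda T\ge1,\qquad N\lambda^3T\to\infty,\qquad \lambda\ln T\to0,$$

provided $H$ is analytic. It converges to zero when instead $\lambda\ln T\to\infty$.

No Hamiltonian that depends on position alone can avoid the collapse, even if it is redesigned for each speed. The counterdiabatic drive mentioned in Ref. [4] escapes Theorem 1 because it depends on the velocity. Another remedy is to reprepare the band state after each unit of length. Applying Eq. (5) to each segment and using ergodicity then gives $\limsup_{T\to\infty}|\omega(T)-C_1|\le C\lambda$ almost surely.

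The proof of Theorem 1 builds on tools from integral geometry. The energy identity for angular Fourier modes is due to Guillemin and Kazhdan [7]. It was extended to transport equations with matrix potentials in Refs. [8,9], and weighted (Carleman) versions were developed by Paternain and Salo [10]. Those works prove vanishing theorems for smooth solutions, which serve in Ref. [11] to establish ergodicity of related flows. That route can also yield the qualitative limit $\omega\to0$, but it does not give a time scale. Our additions are factorial weights, which produce a constant exponential in $1/\lambda$, and a treatment of the nonsmooth solutions that describe finite times.

Some limitations remain. The constants in Eq. (6) do not coincide, and we do not claim that the power of $T$ in Eq. (3) is optimal. The upper bound lies far beyond the times probed in Ref. [5], so it does not conflict with those data. As in Eq. (2), we treat exact expectation values of a closed system, without shot noise or decoherence. Finally, the texture of Ref. [5] behaves like $|z|z$ at the origin, so Theorems 1(b), 2 and 3 apply to it only after smoothing there.

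***Appendix.—***

***Transport equation.—*** The fields $X,Y,V$ preserve $\mu$ and satisfy

$$[V,X]=Y,\qquad [V,Y]=-X,\qquad [X,Y]=-V .$$

We work with matrix-valued functions in $L^2(\mu)$, with the Hilbert–Schmidt inner product $(\cdot,\cdot)$. For now $H$ is smooth.

Let $U_s(\xi)$ be the propagator along the geodesic through $\xi$. The Heisenberg evolution

$$(\mathcal T_sf)(\xi)=U_s(\xi)^\dagger f(\varphi_s\xi)\,U_s(\xi)$$

is a unitary group. Its generator is $\mathcal L=X+\Phi$, where $\Phi=(i/\lambda)[H,\cdot\,]$ is skew-adjoint.

For smooth $f$ and $\delta=1/\ell\le1$, define

$$u=(\mathcal L+\delta)^{-1}f=\int_0^\infty e^{-\delta s}\,\mathcal T_{-s}f\,ds,\qquad S=\delta\|u\|^2=\operatorname{Re}(f,u).$$

The spectral theorem and the bound $\sin^2(y/2)/(y/2)^2\le5/(1+y^2)$ give

$$\Big\|\frac1\ell\int_0^\ell\mathcal T_sf\,ds\Big\|^2\le5\,\delta S . \tag{9}$$

Expand $u=\sum_ku_k$ with $Vu_k=iku_k$. The operator $R=X-iY$ raises $k$ by one, and $R^*=-X-iY$ lowers it. Since $[R^*,R]=-2iV$,

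$$\|Ru_k\|^2=\|R^*u_k\|^2+2k\|u_k\|^2 . \tag{10}$$

This is the identity of Ref. [7]. Its last term comes from the negative curvature.

Put $B=2\Phi$, $p_k=Ru_{k-1}$ and $q_k=R^*u_{k+1}$. Because $H$ depends only on position, $B$ preserves $k$. The equation $(\mathcal L+\delta)u=f$ becomes

$$p_k-q_k+Bu_k=2f_k-2\delta u_k . \tag{11}$$

Set $M=2+8h/\lambda$. The multiplication operators $B$, $B+2\delta$ and $[R,B]$ all have norm at most $M$.

***Weighted estimate.—*** The following bound is the core of the argument.

**Lemma.** *If $f_k=0$ for $|k|\ge2$, then*

$$\sum_{1\le|k|\le2}\|u_k\|^2\le Ke^{8M}\big(\|f\|_1^2+\delta^{-1/2}S\big). \tag{12}$$

*Proof.* Reversing the orientation of $\Sigma$ exchanges $k$ and $-k$ and leaves $\mathcal L$ unchanged. It therefore suffices to treat $k=1,2$.

*Step 1: large $k$.* The commutation relations give

$$(Y+V)\mathcal L=(\mathcal L+1)(Y+V)+(Y\Phi).$$

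Apply this to the smooth function $\mathcal T_{-s}f$, use Duhamel's formula, and integrate against $e^{-\delta s}$. The result is

$$(Y+V)u=(\mathcal L+1+\delta)^{-1}\big[(Y+V)f-(Y\Phi)u\big].$$

Also $Xu=f-(\Phi+\delta)u$. Hence $w=-Xu-i(Y+V)u=(R^*-iV)u$ lies in $L^2$, with

$$w_k=q_k+ku_k,\qquad \|w\|\le3\|f\|_1+M\|u\| . \tag{13}$$

It follows that every $q_k$ is in $L^2$, and by Eq. (11) so is every $p_k$. Each $u_k$ thus has square-integrable first derivatives, which justifies Eq. (10) and the integrations by parts below.

Define the flux

$$J_k=\operatorname{Re}(q_k,u_k)=\operatorname{Re}(p_{k+1},u_{k+1}).$$

Pairing Eq. (11) with $u_k$ gives $J_k-J_{k-1}=2\delta\|u_k\|^2$ for $k\ge2$, so $J_k$ converges. By Eq. (13), $\sum_{k\ge1}|J_k|/k<\infty$, so the limit is zero. Consequently, for $k\ge1$,

$$-2S\le J_k\le0,\qquad \|q_k\|^2+k^2\|u_k\|^2=\|w_k\|^2-2kJ_k\le\|w_k\|^2+4kS . \tag{14}$$

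*Step 2: weights.* Let $A=4M$ and $D_0=W_0=0$. For $k\ge1$ define

$$D_k=\frac{A^{2k}}{(k!)^2},\qquad W_k=\sum_{j=0}^{k-1}D_j,\qquad G_k=\frac{W_{k-1}+W_k}{2},\qquad t_k=\frac{(k+1)D_k}{A^2}.$$

Then $W_1=G_1=0$ and $W_k\le e^{2A}=e^{8M}$. Since $D_j\ge(A/k)^2D_{j-1}$ for $j\le k$, we also have

$$W_{k+1}\ge(A/k)^2\,W_k . \tag{15}$$

For any vectors $p,q$,

$$D_k\operatorname{Re}(p,q)+\tfrac12D_{k-1}\|p\|^2+\tfrac12D_{k+1}\|q\|^2+t_k\|p-q\|^2\ge0 . \tag{16}$$

Indeed, this form is nonnegative if $(D_{k-1}+2t_k)(D_{k+1}+2t_k)\ge(D_k-2t_k)^2$. A sufficient condition is

$$D_{k-1}D_{k+1}+2t_kD_{k+1}\ge D_k^2 .$$

This is an equality for $k=1$. For $k\ge2$ it reads $k^2/(k+1)^2+2/(k+1)\ge1$, which is true.

*Step 3: summation.* Fix a cutoff $r\ge M$, and set

$$m_k=W_kp_k+W_{k+1}q_k,\qquad \zeta_k=kW_{k+1}\|u_k\|^2,\qquad Z=\sum_{k=1}^r\zeta_k .$$

We pair Eq. (11) with $m_k$, take real parts, and sum over $1\le k\le r$. There are three contributions.

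The first comes from $p_k-q_k$. By Eq. (16),

$$\operatorname{Re}(m_k,p_k-q_k)\ge G_k\|p_k\|^2-G_{k+2}\|q_k\|^2-t_k\|p_k-q_k\|^2 .$$

By Eq. (10), $\|p_{k+1}\|^2=\|q_{k-1}\|^2+2k\|u_k\|^2$. Together with $2G_{k+1}\ge W_{k+1}$, this gives

$$\sum_{k=1}^r\big(G_k\|p_k\|^2-G_{k+2}\|q_k\|^2\big)\ge Z-\zeta_r-e^{8M}\big(\|q_{r-1}\|^2+\|q_r\|^2\big).$$

Equation (11) gives $\|p_k-q_k\|\le M\|u_k\|+2\|f_k\|$. Moreover $t_kM^2\|u_k\|^2\le\zeta_k/8$ and $t_1=2$. Therefore

$$\sum_{k=1}^rt_k\|p_k-q_k\|^2\le\tfrac14Z+16\|f\|^2 .$$

The second contribution comes from $Bu_k$. Because $B$ is skew-adjoint,

$$\operatorname{Re}(p_k,Bu_k)+\operatorname{Re}(q_{k-1},Bu_{k-1})=\operatorname{Re}(u_k,[R,B]u_{k-1}).$$

Hence

$$\sum_{k=1}^r\operatorname{Re}(m_k,Bu_k)=\sum_{k=2}^rW_k\operatorname{Re}(u_k,[R,B]u_{k-1})+W_{r+1}\operatorname{Re}(q_r,Bu_r).$$

By Eq. (15), the $k$th term of the sum on the right has modulus at most

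$$MW_k\|u_k\|\|u_{k-1}\|\le\frac MA\sqrt{\frac{k}{k-1}}\sqrt{\zeta_{k-1}\zeta_k}\le\frac{\sqrt2}{8}(\zeta_{k-1}+\zeta_k).$$

The second contribution is thus at least $-\frac{\sqrt2}4Z-e^{8M}M\|q_r\|\|u_r\|$.

The third contribution comes from the right side of Eq. (11). The source enters only at $k=1$, where $m_1=A^2R^*u_2$. Since $\zeta_2\ge A^4\|u_2\|^2/2$,

$$2|(m_1,f_1)|=2A^2|(u_2,Rf_1)|\le\tfrac16\zeta_2+12\|Rf_1\|^2 .$$

By Eq. (14), the damping term satisfies

$$-2\delta\sum_{k=1}^r\big(W_kJ_{k-1}+W_{k+1}J_k\big)\le8\delta r\,e^{8M}S .$$

We now combine the three contributions. Since $1-\frac14-\frac{\sqrt2}4-\frac16>\frac16$,

$$\tfrac16Z\le K\|f\|_1^2+e^{8M}\Big(\|q_{r-1}\|^2+\|q_r\|^2+r\|u_r\|^2+M\|q_r\|\|u_r\|+8\delta rS\Big).$$

Using $r\ge M$ and Eq. (14), we obtain

$$Z\le K\|f\|_1^2+Ke^{8M}\big(\|w_{r-1}\|^2+\|w_r\|^2+rS\big). \tag{17}$$

*Step 4: choice of cutoff.* Let $r_0=\lceil M\delta^{-1/2}\rceil$. Some integer $r\in[r_0,2r_0)$ satisfies

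$$\|w_{r-1}\|^2+\|w_r\|^2\le2\|w\|^2/r_0 .$$

For this $r$, Eq. (13) and $\|u\|^2=S/\delta$ turn Eq. (17) into

$$Z\le Ke^{8M}\big(\|f\|_1^2+M\delta^{-1/2}S\big).$$

Since $Z\ge M^2(\|u_1\|^2+\|u_2\|^2)$, Eq. (12) follows. ∎

***Proof of Theorem 1.—*** (a) Take $f=YH$, which has only the modes $k=\pm1$. From $S=\operatorname{Re}(f,u)$ and the Lemma,

$$S^2\le Ke^{8M}\|f\|^2\big(\|f\|_1^2+\delta^{-1/2}S\big).$$

Solving for $S$ gives $S\le Ke^{8M}\delta^{-1/2}\|f\|_1^2$. Equation (9) then yields

$$\Big\|\frac1\ell\int_0^\ell\mathcal T_s(YH)\,ds\Big\|^2\le K\|YH\|_1^2\,e^{64h/\lambda}\,\ell^{-1/2}. \tag{18}$$

If $H$ only has Lipschitz first derivatives, approximate it by smooth Hamiltonians in $C^1$ and in the Sobolev space $W^{2,2}$. At fixed $\ell$, both sides of Eq. (18) converge.

For any initial state, $|\omega(T)|$ is at most $2/\lambda$ times the Hilbert–Schmidt norm of the matrix $\ell^{-1}\int_0^\ell\mathcal T_s(YH)(\xi)\,ds$. Also $\tilde\omega^2\le N^{-1}\sum_i\omega_i^2$. This proves Eq. (3).

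For the pointwise statement, consider the flow $(\xi,U)\mapsto(\varphi_s\xi,U_s(\xi)U)$ with $U\in\mathrm U(d)$. It preserves the product of $\mu$ and Haar measure. Birkhoff's theorem, applied to $U^\dagger(YH)(\xi)U$, shows that the matrix average above converges for almost every $\xi$. By Eq. (18), its limit is zero.

(b) Take $f=Q-d^{-1}\int\operatorname{tr}Q\,d\mu$, which has only the mode $k=0$. The map

$$b\mapsto\int[H,[H,b]]\,d\mu$$

is self-adjoint and nonnegative on constant matrices. Its kernel consists of the matrices that commute with all $H(z)$, which by hypothesis are the scalars. The mean of $f$ is traceless, so it is the image of some $b$. We can therefore solve

$$\tfrac12\Delta\chi=f-[H,[H,b]]$$

for a smooth matrix function $\chi$ on $\Sigma$. Neither $b$ nor $\chi$ depends on $\lambda$.

Put $\phi=X\chi-i\lambda[H,b]$. The zero mode of $X^2\chi$ is $\frac12\Delta\chi$, so the zero mode of $\mathcal L\phi$ equals $f$. Thus $f'=f-\mathcal L\phi$ has only the modes $\pm1,\pm2$. With $L=\lambda+\lambda^{-1}$, we have $\|f'\|+\|\phi\|\le CL$.

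Since $\|\mathcal Lu\|\le\|f\|$, the Lemma gives

$$S=\operatorname{Re}(f',u)-\operatorname{Re}(\phi,\mathcal Lu)\le CL\,e^{4M}\big(1+\delta^{-1/2}S\big)^{1/2}.$$

Hence $S\le CL^2e^{8M}\delta^{-1/2}$, and Eq. (9) proves Eq. (4). ∎

***Proof of Theorem 2.—*** We first show that

$$\|(1-P)\psi\|\le C\lambda \tag{19}$$

throughout the stated window. This is the exponential adiabatic theorem [12,13]. We include the standard iteration to show that it is uniform in the geodesic.

Regard $H$ as a function of $s$. By compactness and analyticity, it extends boundedly to a strip $|\operatorname{Im}s|<a$, with $a$ and the bound independent of the geodesic. Shrink $a$ so that the band stays isolated. Its Riesz projector is then a bounded, holomorphic and Lipschitz function of the Hamiltonian, in a neighborhood of $H(s)$ of fixed size.

Set $H_0=H$, let $P_j$ be the band projector of $H_j$, and define

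$$H_{j+1}=H-i\lambda[P_j',P_j].$$

These matrices are Hermitian for real $s$. Let $\gamma_j$ be the supremum of $\|H_{j+1}-H_j\|$ on $|\operatorname{Im}s|<a/2-j\kappa$, for a step $\kappa>0$. Cauchy's estimate gives

$$\gamma_0\le C\lambda,\qquad \gamma_j\le C\lambda\gamma_{j-1}/\kappa ,$$

as long as the iterates stay in the neighborhood.

Choose $\kappa=2C\lambda$. Then $\gamma_j\le2^{-j}\gamma_0$ and $\|H_j-H\|\le2C\lambda$. For small $\lambda$, the iteration therefore continues up to $j=\lfloor a/(4\kappa)\rfloor$, which is of order $1/\lambda$.

From $[[P_j',P_j],P_j]=P_j'$ and $[H_j,P_j]=0$, we get

$$P_j'+\frac i\lambda[H,P_j]=\frac i\lambda[H_{j+1}-H_j,P_j].$$

Integrating, and using $\|P_j-P\|\le C\lambda$, gives

$$\|U_s^\dagger P(s)U_s-P(0)\|\le C\lambda+2s\gamma_j/\lambda .$$

This proves Eq. (19) for $s\le e^{c/\lambda}$.

For smooth $H$, run the same iteration on the real axis. Each step loses one derivative and gains one factor $\lambda$, so $\gamma_j=O(\lambda^{j+1})$. Taking $j=m+1$ proves Eq. (19) for $s\le\lambda^{-m}$.

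Next let $\Gamma=i[YP,P]$, which is Hermitian and off-diagonal with respect to $P$. Differentiating $[H,P]=0$ along $Y$ gives the decomposition

$$YH=(YE)P+(1-P)(YH)(1-P)+i[H,\Gamma].$$

The Schrödinger equation gives

$$\lambda^{-1}\langle i[H,\Gamma]\rangle=\partial_s\langle\Gamma\rangle-\langle X\Gamma\rangle .$$

Since $\operatorname{tr}(P\Gamma)=0$, we have

$$\operatorname{tr}(P\,X\Gamma)=-\operatorname{tr}\big((XP)\Gamma\big)=\mathcal F .$$

By Eq. (19), $\langle\Gamma\rangle=O(\lambda)$ and $\langle X\Gamma\rangle=\mathcal F+O(\lambda)$. The two diagonal blocks of $YH$ together contribute $YE+O(\lambda^2)$. Therefore

$$\lambda^{-1}\langle YH\rangle=\lambda^{-1}YE-\mathcal F+\partial_s\langle\Gamma\rangle+O(\lambda).$$

Inserting this in Eq. (2) and using $\ell\ge1$ proves Eq. (5). ∎

***Proof of Theorem 3.—*** We use three classical facts about the geodesic flow on a closed hyperbolic surface. Here $\phi$ is a smooth real function of mean zero.

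1. The autocorrelation of $\phi$ decays exponentially [14]. Hence $\ell^{-1}\mathbb E\big(\int_0^\ell\phi\,ds\big)^2$ is bounded and tends to a limit $\sigma^2(\phi)$.
2. If $\sigma^2(\phi)=0$, then $\phi$ integrates to zero over every closed geodesic [15,16].
3. A smooth one-form that integrates to zero over every closed geodesic is exact [7].

Apply the first fact to $2\mathcal F-C_1$ and to $YE$. By Eq. (5), a single response has bias $O(\lambda)$ and variance at most $C(\lambda^2+\lambda^{-2}\ell^{-1})$. Averaging $N$ independent copies gives the first bound in Eq. (7).

On the reversed segment, $YE$ changes sign and $\mathcal F$ does not. The mean response of a pair is therefore

$$\frac1\ell\int_0^\ell2\mathcal F\,ds+O(\lambda).$$

Its bias is $O(\lambda)$ and its variance is at most $C(\lambda^2+\ell^{-1})$. This gives the second bound in Eq. (7).

Finally, $YE$ is, up to sign, the one-form $*dE$ evaluated on $v$. If $\sigma^2(YE)=0$, the second and third facts make $*dE$ exact. Then $E$ is harmonic, hence constant.

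For nonconstant $E$ and $\ell\ge C$, Eq. (5) and the triangle inequality for standard deviations thus give

$$\sqrt{\operatorname{Var}\omega}\ge\frac{\sigma(YE)}{\lambda\sqrt\ell}-\frac{C}{\sqrt\ell}-C\lambda .$$

The first term dominates when $\lambda$ is small and $\ell\le\lambda^{-3}$. Since $\operatorname{Var}\tilde\omega=N^{-1}\operatorname{Var}\omega$, Eq. (8) follows. ∎
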